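\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Tail estimates for periodic diffusion matrices\\ without regularity theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diffusion matrix of a random walk on $\Z^d$ among i.i.d.\ uniformly
elliptic conductances can be approximated by making the environment
$N$-periodic. Boivin proved exponential tail estimates for the fluctuations of
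this approximation. We give a short proof of his theorem from linear algebra
and two elementary entropy inequalities. It is the same in all dimensions, it
uses no elliptic regularity, and it gives more: Gaussian tails at the central
limit scale $N^{-d/2}$.
\end{abstract}

\section{Introduction}

Give the edges of $\Z^d$, $d\geq1$, i.i.d.\ conductances with values in
$[\kappa^{-1},\kappa]$. Repeat periodically those of a cube of side $N$, and
let $\dot\D_N$ be the diffusion matrix of the reversible random walk in the
resulting environment. By the work of Caputo and Ioffe \cite{CI} and of Owhadi
\cite{Ow}, this random matrix converges to the diffusion matrix of the original
walk.

The main theorem of Boivin \cite[theorem 1]{Bo} states that
$N^{\nu}(\dot\D_N-\EE\dot\D_N)$ has exponential tails, uniformly in $N$, where
$2\nu=\max\{\alpha,d-4+\alpha\}$ and $\alpha$ is a H\"older exponent for harmonic
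functions. His proof applies Kesten's martingale inequality \cite{Ke} with a
bound on the gradient of the corrector that is valid in every environment. This
bound comes from heat kernel estimates, an averaging over paths, and the
H\"older estimate that Delmotte \cite{De} obtained by Moser's iteration.

The variance has since become well understood. Following Naddaf and Spencer
\cite{NS} and Gloria and Otto \cite{GO}, Gloria, Neukamm and Otto \cite{GNO}
bounded the variance of the effective conductance of the torus by $CN^{-d}$. The
main step is a bound on the fourth moment of the gradient of the corrector.
Ben-Artzi, Marahrens and Neukamm \cite[theorem 1]{BMN} and Bella and Otto
\cite[section 3]{BO} gave short proofs of such bounds by the logarithmic Sobolev
method of Marahrens and Otto \cite{MO}. However, the resulting bound on the
$L^p$-norm grows exponentially with $p$, see \cite[theorem 3]{BO}, which is too
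fast to give exponential tails by summing moments. Tail estimates at the central
limit scale are known for related quantities, but they rest on multiscale
arguments and regularity theory, see \cite{AK,AKM,GO2}.

Our purpose is to show that the fourth moment alone gives the tails. When the
conductances are changed on an arbitrary set of edges, the change of $\dot\D_N$,
in either direction, is controlled by the energy of these edges \emph{before}
the change. This is the hypothesis of a concentration inequality of Marton
\cite{Ma} in which only the \emph{mean} of the squared energies appears.
Worst-case bounds and high moments are then unnecessary, and we obtain
\[
\pp\big(|\dot\D_N^{ij}-\EE\dot\D_N^{ij}|\geq tN^{-d/2}\big)\leq2\exp(-ct^2).
\]
This is theorem \ref{main}. Boivin's statement is corollary \ref{boivin}.

The contribution of this note is the use of Marton's inequality in this problem.
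The separate ingredients are known. The two computations behind the perturbation
bound (\ref{many}) appear in Gloria and Nolen \cite[section 2.2]{GN}, where they
serve to bound a variance from below. Lemma \ref{fourth} is the argument of
\cite{MO,BMN,BO}, reduced to the one moment that we need. We prove all of them,
including the two entropy inequalities, so that the proof depends on none of the
works cited.

We use the following notation. Vectors of $\R^d$ are columns, $\eta'$ is the
transpose of $\eta$, $|\eta|$ is its Euclidean norm, and $z_1,\dots,z_d$ is the
canonical basis. For a real or vector-valued function $h$ on a finite set of
edges, $\|h\|^2=\sum_e|h_e|^2$. Products of such functions are taken edge by
edge, and linear operators act on each of the $d$ coordinates separately.
Finally, $r_+=\max\{r,0\}$.

\section{The periodic environment}

Fix $N\geq1$ and $\kappa\geq 1$. Let $\T_N=(\Z/N\Z)^d$ and
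$\LL_N=\T_N\times\{1,\dots,d\}$. The element $e=(x,i)$ of $\LL_N$ stands for the
edges from $x$ to $x+z_i$, modulo $N$. There are $n=dN^d$ such classes, and each
receives the conductance of one fixed representative. A periodic environment is
therefore a point $a=(a_e)$ of $\Omega=[\kappa^{-1},\kappa]^{\LL_N}$, and its law
is $\pp=\mu^{\otimes n}$, where $\mu$ is the law of one conductance. The walk
jumps along an edge with probability proportional to its conductance.

For $e=(x,i)$, put $z_e=z_i$ and $\nabla u(e)=u(x+z_i)-u(x)$. Let
$\G=\{\nabla u\,;\,u:\T_N\to\R\}$ be the space of gradients.

The corrector is a periodic function $\dot\chi_N$, with values in $\R^d$, such
that $x+\dot\chi_N(x)$ is harmonic for the walk. We only need the increments
$v_e=z_e+\nabla\dot\chi_N(e)$. Harmonicity at $x$ reads
$\sum_ea_ev_e\nabla1_{\{x\}}(e)=0$, so harmonicity everywhere means that
\begin{equation}\label{orth}
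\sum_ea_ev_eg_e=0\qquad\text{for all }g\in\G.
\end{equation}
In other words, coordinate by coordinate, $v$ is the projection of $(z_e)$ on the
orthogonal complement of $\G$ for the scalar product $\sum_ea_eg_eh_e$. Hence $v$
exists, is unique, depends continuously on $a$, and satisfies
\begin{equation}\label{energy}
\sum_ea_e|v_e|^2\leq\sum_ea_e.
\end{equation}

As in \cite[section 3.1]{Bo}, the diffusion matrix is the covariance of one step
of the martingale $X_k+\dot\chi_N(X_k)$, when the walk $(X_k)$ starts from its
invariant probability on the torus. This step uses the edge $e$ with probability
$a_e/\sum_ba_b$, and then it equals $\pm v_e$. Thus
\begin{equation}\label{defD}
\dot\D_N=\frac{\sum_ea_ev_ev_e'}{\sum_ea_e}.
\end{equation}
By (\ref{energy}), its entries satisfy $|\dot\D_N^{ij}|\leq1$.

For $h:\LL_N\to\R$, let $\Gamma h$ be the unique element of $\G$ such that
\begin{equation}\label{defG}
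\sum_ea_e(\Gamma h)_eg_e=\sum_eh_eg_e\qquad\text{for all }g\in\G.
\end{equation}
Taking $g=\Gamma\bar h$ for a second function $\bar h$ shows that the matrix
$(\Gamma_{eb})$ is symmetric. Taking $g=\Gamma h$ gives
$\kappa^{-1}\|\Gamma h\|^2\leq\|h\|\,\|\Gamma h\|$. Therefore
\begin{equation}\label{normG}
\|\Gamma h\|\leq\kappa\|h\|,\qquad\text{and in particular}\qquad
\sum_e\Gamma_{eb}^2=\sum_e\Gamma_{be}^2\leq\kappa^2\quad\text{for all }b.
\end{equation}

\section{Tail estimates}

\subsection{Two entropy inequalities}

In this section we only use that $\pp$ is a product measure, and the edges are
numbered from $1$ to $n$. Let $\EE_k$ denote integration in the variable $a_k$
alone. For a continuous function $f$ on $\Omega$, let $\osc_kf$ be the difference
between the maximum and the minimum of $f$ when only $a_k$ varies. For $Y>0$, let
$\Ent Y=\EE\big(Y\log(Y/\EE Y)\big)$.

The first inequality is the logarithmic Sobolev inequality for product measures,
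see \cite[lemma 1]{MO}.

\begin{prop}\label{lsi}
If $f:\Omega\to(0,\infty)$ is continuous, then
$\Ent(f^2)\leq4\sum_k\EE(\osc_kf)^2$.
\end{prop}

\begin{proof}
Let $Y_k=\EE(f^2\mid a_1,\dots,a_k)$ and $U_k=Y_k/Y_{k-1}$. Then $\EE_kU_k=1$ and
$\Ent(f^2)=\sum_k\EE(f^2\log U_k)$. Fix $k$ and put $m=(\EE_kf^2)^{1/2}$. Apply
$\log x\leq x-1$ to each factor of $U_k=(m^2U_k/f^2)(f^2/m^2)$ to get
\[
\EE_k(f^2\log U_k)\leq\EE_k(m^2U_k-f^2)+\EE_k\Big(\frac{f^4}{m^2}-f^2\Big)
=0+\frac{\EE_k(f^2-m^2)^2}{m^2}.
\]
This is at most $4(\osc_kf)^2$, because $|f-m|\leq\osc_kf$ and
$\EE_k(f+m)^2\leq4m^2$.
\end{proof}

The second inequality and its proof by coupling are due to Marton \cite{Ma}. For
this form, see \cite[theorem 8.6]{BLM}, and also Samson \cite{Sa}. It is
essential that the weights $\ell_k$ depend on only one of the two environments.

\begin{prop}\label{marton}
Let $f$ and $\ell_1,\dots,\ell_n$ be continuous functions on $\Omega$, with
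$\ell_k\geq0$, such that
\[
|f(\tilde a)-f(a)|\leq\sum_{k\,:\,\tilde a_k\neq a_k}\ell_k(a)
\qquad\text{for all }a,\tilde a\in\Omega.
\]
If $V>0$ and $\sum_k\EE\ell_k^2\leq V$, then
$\pp(|f-\EE f|\geq s)\leq2\exp(-s^2/(2V))$ for all $s>0$.
\end{prop}

\begin{proof}
The hypothesis also holds for $-f$, so it is enough to show that
$A=\{f\geq\EE f+s\}$ has probability at most $\exp(-s^2/(2V))$. Assume that
$\pp(A)>0$. Let $p_k(y_1,\dots,y_k)$ be the integral of $1_A(y)$ over the last
$n-k$ variables. Under $\pp(\,\cdot\mid A)$, the $k$-th coordinate, given the
preceding ones, has density $p_k/p_{k-1}$ with respect to $\mu$.

Let $a$ have law $\pp$. We construct $\tilde a$ one coordinate at a time, with
fresh randomness at each step. Once $\tilde a_1,\dots,\tilde a_{k-1}$ are
chosen, set
\[
r_k(y)=\frac{p_k(\tilde a_1,\dots,\tilde a_{k-1},y)}
{p_{k-1}(\tilde a_1,\dots,\tilde a_{k-1})}.
\]
Put $\tilde a_k=a_k$ with probability $\min\{1,r_k(a_k)\}$. Otherwise, draw
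$\tilde a_k$ from the law proportional to $(r_k-1)_+\,d\mu$. Now $a_k$ is
independent of $(\tilde a_1,\dots,\tilde a_{k-1})$, and
$\int(1-r_k)_+\,d\mu=\int(r_k-1)_+\,d\mu$. So, given
$\tilde a_1,\dots,\tilde a_{k-1}$, the variable $\tilde a_k$ has density
$\min\{1,r_k\}+(r_k-1)_+=r_k$. Hence the denominators are a.s.\ positive and
$\tilde a$ has law $\pp(\,\cdot\mid A)$.

Given the whole of $a$ and $\tilde a_1,\dots,\tilde a_{k-1}$, the probability
that $\tilde a_k\neq a_k$ is at most $(1-r_k(a_k))_+$. By the Cauchy--Schwarz
inequality,
\[
s\leq\EE\big(f(\tilde a)-f(a)\big)
\leq\sum_k\EE\big[\ell_k(a)(1-r_k(a_k))_+\big]
\leq\Big(V\sum_k\EE\int(1-r_k)_+^2\,d\mu\Big)^{1/2}.
\]
Taylor's formula at $r=1$ gives $(1-r)_+^2\leq2(r\log r-r+1)$ for $r\geq0$. The
last sum is therefore at most
\[
2\sum_k\EE\int r_k\log r_k\,d\mu=2\,\EE\log\prod_kr_k(\tilde a_k)
=2\log\frac1{\pp(A)},
\]
since the product telescopes to $1_A(\tilde a)/\pp(A)$. Thus
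$s^2\leq2V\log(1/\pp(A))$.
\end{proof}

\subsection{Fluctuations of the diffusion matrix}

\begin{thm}\label{main}
Let the conductances on $\Z^d$, $d\geq1$, be i.i.d.\ with values in
$[\kappa^{-1},\kappa]$. There is a constant $c>0$, depending only on $\kappa$,
such that for all $N\geq1$, $t>0$ and $1\leq i,j\leq d$,
\[
\pp\big(|\dot\D_N^{ij}-\EE\dot\D_N^{ij}|\geq tN^{-d/2}\big)\leq2\exp(-ct^2)
\qquad\text{and}\qquad
\Var\dot\D_N^{ij}\leq2c^{-1}N^{-d}.
\]
\end{thm}

In \cite{Bo}, $\alpha>0$ is an exponent with the following property. There is a
constant $K$ such that, for all conductances in $[\kappa^{-1},\kappa]$, all $N$
and all $u$ harmonic in $Q_{2N}=\{1,\dots,2N\}^d$,
\begin{equation}\label{holder}
|u(x)-u(y)|\leq K\big(|x-y|_\infty/N\big)^{\alpha}\max_{Q_{2N}}|u|,
\qquad x,y\in Q_N.
\end{equation}
We recall this only in order to compare the exponents.

\begin{cor}\label{boivin}
Let $C=\sqrt c$. For every $\nu\leq d/2$, $N\geq1$ and $t>0$,
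\begin{gather*}
\max_{i,j}\pp\big(|\dot\D_N^{ij}-\EE\dot\D_N^{ij}|\geq tN^{-\nu}\big)
\leq4\exp(-Ct),\\
\max_{i,j}\Var\dot\D_N^{ij}\leq8C^{-2}N^{-2\nu}.
\end{gather*}
This applies to $2\nu=\max\{\alpha,d-4+\alpha\}$ for any $\alpha$ satisfying
(\ref{holder}), which is \cite[theorem 1]{Bo}.
\end{cor}

The weights in proposition \ref{marton} will be multiples of
\[
w_e=1+|v_e|^2,\qquad e\in\LL_N.
\]
The first lemma is deterministic.

\begin{lem}\label{perturb}
Let $a,\tilde a\in\Omega$ and let $S=\{e\,;\,\tilde a_e\neq a_e\}$. Then
\begin{equation}\label{many}
|\dot\D_N^{ij}(\tilde a)-\dot\D_N^{ij}(a)|\leq\frac{\kappa^4}{n}\sum_{e\in S}w_e(a).
\end{equation}
Moreover, in every environment,
\begin{equation}\label{one}
\sum_{e,b}(\osc_bw_e)^2\leq64\kappa^{16}\sum_ew_e^2.
\end{equation}
\end{lem}

\begin{proof}[Proof of lemma \ref{perturb}]
Write $\D$ for $\dot\D_N(a)$, and mark with a tilde the quantities computed in
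$\tilde a$. The coordinates of $\tilde v-v$ belong to $\G$. For $g\in\G$,
equation (\ref{orth}) in the two environments gives
$\sum_ea_e(\tilde v_e-v_e)g_e=\sum_e(a_e-\tilde a_e)\tilde v_eg_e$. By
(\ref{defG}), and then by exchanging $a$ and $\tilde a$,
\begin{equation}\label{resolvent}
\tilde v-v=\Gamma\big((a-\tilde a)\tilde v\big)
=\tilde\Gamma\big((a-\tilde a)v\big).
\end{equation}
Since $|a_e-\tilde a_e|\leq\kappa-\kappa^{-1}$, the second expression and
(\ref{normG}) give $\|\tilde v-v\|\leq(\kappa^2-1)\|1_Sv\|$. Hence
\begin{equation}\label{compare}
\|1_S\tilde v\|\leq\kappa^2\|1_Sv\|.
\end{equation}

By (\ref{orth}) again,
$\sum_e\tilde a_e\tilde v_e\tilde v_e'=\sum_e\tilde a_e\tilde v_ev_e'$ and
$\sum_ea_ev_ev_e'=\sum_ea_e\tilde v_ev_e'$. With (\ref{defD}), this yields
\[
\Big(\sum_e\tilde a_e\Big)(\tilde\D-\D)
=\sum_{e\in S}(\tilde a_e-a_e)(\tilde v_ev_e'-\D).
\]
Here $\sum_e\tilde a_e\geq n/\kappa$, $|\tilde a_e-a_e|\leq\kappa$ and
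$|\D^{ij}|\leq1$. Also
$\sum_{e\in S}|\tilde v_e||v_e|\leq\kappa^2\sum_{e\in S}|v_e|^2$, by the
Cauchy--Schwarz inequality and (\ref{compare}). This proves (\ref{many}).

Now let $S=\{b\}$. The first expression in (\ref{resolvent}), together with
(\ref{compare}) and (\ref{normG}), gives for every edge $e$
\[
\delta:=|\tilde v_e-v_e|\leq\kappa^3|\Gamma_{eb}|\,|v_b|\leq\kappa^4|v_b|.
\]
Therefore
\[
|\tilde w_e-w_e|\leq\delta(2|v_e|+\delta)
\leq\kappa^7|\Gamma_{eb}|\big(2|v_e||v_b|+|v_b|^2\big)
\leq2\kappa^7|\Gamma_{eb}|(w_e+w_b).
\]
The right side does not depend on $\tilde a_b$, so $\osc_bw_e$ is at most twice
as large, and $(\osc_bw_e)^2\leq32\kappa^{14}\Gamma_{eb}^2(w_e^2+w_b^2)$. Summing
over $e$ and $b$ with (\ref{normG}) gives (\ref{one}).
\end{proof}

\begin{lem}\label{fourth}
For every edge $e$, $\EE w_e^2\leq M_0:=4\kappa^4\exp(256\kappa^{16})$.
\end{lem}

\begin{proof}[Proof of lemma \ref{fourth}]
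The translations of the torus and the permutations of the axes preserve $\pp$,
and together they act transitively on $\LL_N$. By uniqueness, they carry $v$ to
the field of the transformed environment, up to a permutation of its $d$
coordinates. So all the $w_e$ have the same law. Let $w$ be one of them and let
$M=\EE w^2$.

By (\ref{energy}), $\|v\|^2\leq\kappa^2n$, and so $\EE w\leq2\kappa^2$. Apply
proposition \ref{lsi} to each $w_e$, average over $e$ and use (\ref{one}). This
gives $\Ent(w^2)\leq256\kappa^{16}M$. Then Jensen's inequality for the
probability $M^{-1}w^2\,d\pp$ shows that
\[
256\kappa^{16}\geq\frac{\Ent(w^2)}{M}
=-2\,\EE\Big(\frac{w^2}{M}\log\frac{\sqrt M}{w}\Big)
\geq-2\log\frac{\EE w}{\sqrt M}\geq\log\frac{M}{4\kappa^4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By (\ref{many}), proposition \ref{marton} applies to $f=\dot\D_N^{ij}$ with
$\ell_e=\kappa^4w_e/n$. By lemma \ref{fourth},
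$\sum_e\EE\ell_e^2\leq\kappa^8M_0/n$, so we may take $V=\kappa^8M_0N^{-d}$. This
is the tail estimate, with $c=(2\kappa^8M_0)^{-1}$. Integrating it gives
$N^d\Var f\leq\int_0^\infty4t\exp(-ct^2)\,dt=2/c$.
\end{proof}

\begin{proof}[Proof of corollary \ref{boivin}]
Both bounds follow from theorem \ref{main}, since $N^{-\nu}\geq N^{-d/2}$,
$C^2t^2\geq Ct-1/4$ and $2\exp(1/4)<4$. For the last assertion, apply
(\ref{holder}) with unit conductances, $u(x)=z_1'x$ and two neighbours in the
direction $z_1$. We get $1\leq2KN^{1-\alpha}$ for all $N\geq2$. Hence
$\alpha\leq1$ and $\max\{\alpha,d-4+\alpha\}\leq d$.
\end{proof}

\noindent\textbf{Remark.}
The constant $c$ is explicit but very small for large $\kappa$, and we have not
tried to optimize it. The geometry of the torus enters only through the symmetry
used in lemma \ref{fourth}. That symmetry is absent for the cubes with boundary
conditions that are also studied in \cite{Bo}, and we do not treat them here.

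\begin{thebibliography}{99}

\bibitem{AK} S. Armstrong and T. Kuusi,
\emph{Elliptic homogenization from qualitative to quantitative},
arXiv:2210.06488.

\bibitem{AKM} S. Armstrong, T. Kuusi and J.-C. Mourrat,
\emph{Quantitative stochastic homogenization and large-scale regularity},
Springer, 2019.

\bibitem{BO} P. Bella and F. Otto,
Corrector estimates for elliptic systems with random periodic coefficients,
arXiv:1409.5271.

\bibitem{BMN} J. Ben-Artzi, D. Marahrens and S. Neukamm,
Moment bounds on the corrector of stochastic homogenization of non-symmetric
elliptic finite difference equations, arXiv:1407.6984.

\bibitem{Bo} D. Boivin,
Tail estimates for homogenization theorems in random media,
\emph{ESAIM Probab. Stat.} 13 (2009), 51--69. Statements and numbering refer to
the version of July 2006, arXiv:math/0607073.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart,
\emph{Concentration inequalities: a nonasymptotic theory of independence},
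Oxford University Press, 2013.

\bibitem{CI} P. Caputo and D. Ioffe,
Finite volume approximation of the effective diffusion matrix: the case of
independent bond disorder,
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 39 (2003), 505--525.

\bibitem{De} T. Delmotte,
In\'egalit\'e de Harnack elliptique sur les graphes,
\emph{Colloq. Math.} 72 (1997), 19--37.

\bibitem{GNO} A. Gloria, S. Neukamm and F. Otto,
Quantification of ergodicity in stochastic homogenization: optimal bounds via
spectral gap on Glauber dynamics, \emph{Invent. Math.} 199 (2015), 455--515.

\bibitem{GN} A. Gloria and J. Nolen,
A quantitative central limit theorem for the effective conductance on the
discrete torus, arXiv:1410.5734.

\bibitem{GO} A. Gloria and F. Otto,
An optimal variance estimate in stochastic homogenization of discrete elliptic
equations, \emph{Ann. Probab.} 39 (2011), 779--856.

\bibitem{GO2} A. Gloria and F. Otto,
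The corrector in stochastic homogenization: optimal rates, stochastic
integrability, and fluctuations, arXiv:1510.08290.

\bibitem{Ke} H. Kesten,
On the speed of convergence in first-passage percolation,
\emph{Ann. Appl. Probab.} 3 (1993), 296--338.

\bibitem{MO} D. Marahrens and F. Otto,
Annealed estimates on the Green function, arXiv:1304.4408.

\bibitem{Ma} K. Marton,
A measure concentration inequality for contracting Markov chains,
\emph{Geom. Funct. Anal.} 6 (1996), 556--571.

\bibitem{NS} A. Naddaf and T. Spencer,
Estimates on the variance of some homogenization problems, unpublished, 1998.

\bibitem{Ow} H. Owhadi,
Approximation of the effective conductivity of ergodic media by periodization,
\emph{Probab. Theory Related Fields} 125 (2003), 225--258.

\bibitem{Sa} P.-M. Samson,
Concentration of measure inequalities for Markov chains and $\Phi$-mixing
processes, \emph{Ann. Probab.} 28 (2000), 416--461.

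\end{thebibliography}

\end{document}
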